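# Sharp consistency and minimax posterior rates for multivariate max-stable laws with unknown GEV margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric Bayesian inference for a $d$-variate max-stable law whose generalised extreme-value (GEV) margins have unknown, possibly different, types. The posterior is strongly consistent whenever the true copula has finite entropy, and this condition is sharp. We prove an oracle contraction rate that also covers block maxima. A single spline prior attains the minimax rate $n^{-\beta/(2\beta+d-1)}$, up to logarithms, for every smoothness $\beta>0$.

## 1. Previous results and what is new

The strongest results I know for this problem are those of Padoan and Rizzelli [1], whose arXiv numbering I use. They put a Bernstein prior on the angular measure and prove consistency, without rates, under the following restrictions.

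- **Dependence** (Theorem 3.9). The true angular measure charges only the vertices and the interior of the simplex, and its density is continuous up to the boundary. For $d=2$ the density may instead diverge at both endpoints. Their proof then uses a bound $O(\{w(1-w)\}^{-\varsigma})$ with $\varsigma<1$, which I regard as part of the hypothesis.
- **Margins** (Theorems 3.13, 3.15, 3.17). All margins have the same known type. With unknown Weibull endpoints, the GEV shapes must exceed $-1$ and the prior must have compact support.
- **Block maxima** (Theorems 4.6, 4.14, 4.18). The ratio of the density of the normalised maxima to its limit must be uniformly bounded (Condition 4.3). The prior is data-dependent.

Section 5 of [1] leaves general GEV margins open, because nearby parameters can have different supports and infinite Kullback–Leibler divergence.

Rates and Bernstein–von Mises theorems have since been obtained for *univariate* block maxima [2, 3]. Multivariate posterior normality is known for *parametric* copulas with known margins [4]. I know of no contraction rate for the nonparametric multivariate model.

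This paper proves the following.

1. Consistency holds with unknown GEV margins of arbitrary real shapes, without compactness. This settles the case left open in [1].
2. All regularity conditions on the angular measure are replaced by finite entropy of the copula. This is necessary and sufficient for all the priors of [1, Theorem 3.9] to be consistent.
3. The posterior satisfies an oracle inequality. It gives adaptive rates with a matching minimax lower bound, and a rate for the Bernstein prior.
4. For block maxima, the bounded density ratio is replaced by a moment condition on its logarithm, and a fixed prior suffices.

One hypothesis is slightly stronger than in [1]: the prior on unknown marginal parameters must give polynomial, rather than merely positive, mass to small balls. Logarithmic factors are not optimised.

## 2. Setting and results

Throughout, $d\ge2$, and $C,c$ are positive constants that may change from line to line. Write $\operatorname{Hel}^2(f,g)=\int(\sqrt f-\sqrt g)^2$. The norm $\|\cdot\|$ is the $\ell^1$ norm of a vector or the total variation mass of a signed measure.

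### The model

Let $S=\{w\ge0:\|w\|=1\}\subset\mathbb R^d$. For $\emptyset\ne J\subset[d]$, let $S_J$ be the face on which exactly the coordinates in $J$ are positive. An *angular measure* is a probability $H$ on $S$ with $\int w_j\,dH=1/d$ for all $j$.

Let $Y_H$ be the componentwise maximum of the points $rw$ of a Poisson process with intensity $d\,r^{-2}dr\,H(dw)$. It has unit Fréchet margins and distribution function $e^{-V_H}$, where
$$V_H(y)=d\int\max_j(w_j/y_j)\,dH\le\sum_j1/y_j .$$
The vector $Y_H$ has a density if and only if $H$ has a density $h_J$ on every face, an atom counting as a density on a vertex [5, Proposition 2.1]. Let $\mathcal A$ be the set of such $H$, and let $c_H$ be the copula density of $Y_H$. Independence corresponds to $H_\perp=d^{-1}\sum_j\delta_{e_j}$. Put
$$\Delta(H,H')=\int\min_jw_j\;|H-H'|(dw).$$

The marginal parameter is $\theta=(\gamma_j,\mu_j,\sigma_j)_{j\le d}\in\Theta=(\mathbb R^2\times(0,\infty))^d$. The $j$-th margin is $G_{\theta_j}=\exp(-1/T_{\theta_j})$, where
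$$T_{\theta_j}(x)=\{1+\gamma_j(x-\mu_j)/\sigma_j\}^{1/\gamma_j}$$
on its support, with the usual limit at $\gamma_j=0$. Let $u_\theta(x)=(G_{\theta_j}(x_j))_j$, and let $g_\theta^\perp$ be the product of the marginal densities. The model density is
$$g_{\theta,H}(x)=c_H(u_\theta(x))\,g^\perp_\theta(x).$$
Fix any $\theta_0\in\Theta$ and $H_0\in\mathcal A$, and write $g_0,c_0,g_0^\perp$ for the corresponding densities.

### The priors

At level $k$ we use a dictionary of $N_k$ probability measures $b_{k,l}$ on $S$, of one of two kinds.

- **Bernstein** ($k>d$). These are the Dirichlet laws with positive integer parameters summing to $k$. Here $N_k\asymp k^{d-1}$.
- **Splines** ($k\ge10$). On each face with $q=|J|-1\ge1$, use the coordinates $t=(\log(w_j/w_{\max J}))_{j\in J\setminus\{\max J\}}\in\mathbb R^q$. Let $\chi_r$ be the tensor-product cardinal B-spline of order $r$, supported on $[0,r]^q$. Take all densities $k^q\chi_r(kt-z)$ with $z\in\mathbb Z^q$, $|z|_\infty\le k\log^2k$ and $2\le r\le\log k$. Here $N_k\le Ck^{d-1}\log^{2d}k$.

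In both cases $N_k$ is strictly increasing. As functions of $w$, the dictionary densities have supremum norms and Lipschitz constants at most some $B_k\ge2$ with $\log B_k\le C\log^2k\le CN_k$.

Let
$$\Phi_k=\Big\{\varphi\in[0,\infty)^{N_k}:\ \sum_l\varphi_l\int w_j\,db_{k,l}\le 1/d\ \text{ for all }j\Big\}.$$
For $\varphi\in\Phi_k$, let $H_\varphi$ be $\sum_l\varphi_lb_{k,l}$ plus the vertex atoms that make it an angular measure. The map $\varphi\mapsto H_\varphi$ is affine and sends $0$ to $H_\perp$. Call its range $\mathcal H_k$.

The prior $\Pi$ draws $k$ with probability $\alpha_k$, then $\varphi\sim\nu_k$, and independently $\theta\sim\pi_n$. We use three conditions.

- **(P1)** Each $\alpha_k>0$, each $\nu_k$ has full support in $\Phi_k$, and $\sum_{k:N_k>N}\alpha_k\le Ce^{-cN}$.
- **(P2)** $\alpha_k\nu_k\ge e^{-CN_k\log N_k}\operatorname{Unif}(\Phi_k)$.
- **(M)** $\pi_n\{|\theta-\theta_0|\le r\}\ge e^{-v_n}r^{3d}$ for $0<r\le1$, where $v_n\ge0$.

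For the Bernstein dictionary, (P1) is Condition 3.8 of [1]. The choice $\alpha_k\propto e^{-N_k}$ with $\nu_k$ uniform satisfies (P1) and (P2). Condition (M) holds with $v_n=O(1)$ for known margins and for any fixed prior with a positive continuous density.

The prior $\pi_n$ may depend on the data. In that case we require that, almost surely for large $n$, (M) holds and $\pi_n\le e^{v_n}\bar\pi_n$ for nonrandom probabilities $\bar\pi_n$. Otherwise set $\bar\pi_n=\pi_n$.

### The theorems

For each $n$, the data $X_1,\dots,X_n$ are i.i.d. with a density $f_n$. Dependence between different $n$ is arbitrary. Let $\Pi_n$ be the posterior computed from the likelihood $\prod_ig_{\theta,H}(X_i)$. Define
$$Z_n=\log^+\{f_n(X_1)/g_0^\perp(X_1)\}\in[0,\infty].$$

**Theorem 1 (sharp consistency).** *Assume (P1), and (M) with $v_n=o(n)$. Assume one of the following.*

*(a) $X_1,X_2,\dots$ is one i.i.d. sequence from $g_0$, and $\int c_0\log c_0<\infty$.*

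*(b) $\|f_n-g_0\|_1\to0$, and there are sets $A_n$ with $\sum_nnP(X_1\notin A_n)<\infty$ and $\limsup_nE[Z_n^3;X_1\in A_n]<\infty$.*

*Then for every $\varepsilon>0$, almost surely,*
$$\Pi_n\big\{\operatorname{Hel}(g_{\theta,H},g_0)+|\theta-\theta_0|+\|c_H-c_0\|_1+\Delta(H,H_0)>\varepsilon\big\}\to0 .$$

*Conversely, let the data be i.i.d. from $g_0$ with known margins, and let $\int c_0\log c_0=\infty$. For any $(\alpha_k)$ as in (P1), there are full-support $\nu_k$ and an $\varepsilon>0$ such that $\Pi_n\{\operatorname{Hel}(c_H,c_0)<\varepsilon\}\to0$ in probability.*

Convergence of $c_H$ implies weak convergence of $H$. The true $H_0$ may charge faces that the Bernstein prior never charges.

**Theorem 2 (oracle rate).** *Assume (P1), (P2) and (M). Let $L_n\ge\log n$ satisfy $\sum_nnP(Z_n>L_n)<\infty$. Put*
$$\kappa_n=\inf_{k,\ H\in\mathcal H_k}\Big\{\operatorname{Hel}^2(c_0,c_H)+\frac{N_k}n\Big\},$$
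$$\varepsilon_n^2=\Big[L_n\Big(\operatorname{Hel}^2(f_n,g_0)+\kappa_n+\frac{\log n}n\Big)+\frac{v_n}n\Big]\log n .$$
*If $\varepsilon_n\to0$, there is a constant $M$ such that, almost surely for large $n$,*
$$\Pi_n\big\{\operatorname{Hel}(g_{\theta,H},g_0)+|\theta-\theta_0|>M\varepsilon_n\big\}\le1/n,$$
*and the posterior predictive density is within Hellinger distance $M\varepsilon_n$ of $f_n$.*

Let $\mathcal S(\beta,K)$ consist of those $H\in\mathcal A$ whose density $p$ on each face with $|J|\ge2$, in the coordinates $t$, either vanishes identically or satisfies
$$p(t)\le Ke^{-|t|/K},\qquad\|\log p\|_{C^\beta([-R,R]^q)}\le KR^K\quad(R\ge1).$$
Here $C^\beta$ is the Hölder space with $\lceil\beta\rceil-1$ derivatives.

For suitable $K$, this class covers face densities that are $C^\beta$ and bounded away from zero on the closed face. For every $\beta$ it also covers the logistic, asymmetric logistic, Dirichlet and Hüsler–Reiss models. In these models $p$ decays exponentially, and $\log p$ is a polynomial of degree at most two plus multiples of log-sum-exp functions.

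**Theorem 3 (minimax rates).**

*(a) Use the spline dictionary, and let $H_0\in\mathcal S(\beta,K)$ for any $\beta>0$. Then $\kappa_n\le Cn^{-2\beta/(2\beta+d-1)}\log^Cn$. In the setting of Theorem 2, almost surely for large $n$,*
$$\Pi_n\{\Delta(H,H_0)>\varepsilon_n^{\beta\wedge1}\log^Cn\}\le1/n.$$
*With known margins, the exponent $\beta\wedge1$ can be replaced by $1$. If $f_n=g_0$ and $v_n=O(\log n)$, then, uniformly over $\mathcal S(\beta,K)$,*
$$\varepsilon_n\le Cn^{-\beta/(2\beta+d-1)}\log^Cn.$$

*(b) Let $K\ge K_0(\beta,d)$ and $f_n=g_0$. Even with known margins, the minimax risk over $\mathcal S(\beta,K)$ is at least $cn^{-\beta/(2\beta+d-1)}$, both for $g_0$ in Hellinger distance and for $H_0$ in $\Delta$.*

*(c) Use the Bernstein dictionary. Suppose $H_0$ charges only the vertices and the interior, with a density in $C^\beta(S)$ bounded away from zero, where $0<\beta\le2$. Then $\kappa_n\le Cn^{-\beta/(\beta+d-1)}$.*

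Thus the spline posterior is minimax up to logarithms for the density at every $\beta$. The same holds for the angular measure if $\beta\ge1$ or the margins are known. I do not claim that the angular rate is optimal in the remaining case.

### Block maxima

Let $F$ be absolutely continuous, and put $Q_j(y)=F_j^{\leftarrow}(e^{-1/y})$. Consider two conditions.

- **(V)** For large $y$, $Q_j$ is $C^1$ and $a_j(y)=yQ_j'(y)$ is positive and regularly varying with index $\gamma_j$. This is the von Mises condition, also assumed in [1].
- **(C)** For each $I$ with $|I|\ge2$, the $I$-margin of the copula of $F$ has a density $c_I^F(u)\le C(1-\max_{j\in I}u_j)^{1-|I|}$ near $(1,\dots,1)$.

Take componentwise maxima over $n$ blocks of $m=m_n$ independent draws from $F$. Centre coordinate $j$ at $Q_j(m)$. Divide it by $\gamma_jQ_j(m)$, $a_j(m)$ or $|\gamma_j|\{Q_j(\infty)-Q_j(m)\}$, according as $\gamma_j>0$, $\gamma_j=0$ or $\gamma_j<0$. Then $\theta_{0,j}=(\gamma_j,0,1)$. This normalisation merely reparametrises the posterior computed from the raw maxima.

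**Proposition 4.**

*(a) Suppose all face densities of $H_0$ lie in $L^{1+a}$ for some $a>0$. This holds for the class of [1] and for $\mathcal S(\beta,K)$. Then $c_0$ has finite entropy. If $f_n\le Cg_0$, the moment condition of Theorem 1(b) holds, and one may take $L_n=C\log n$.*

*(b) For block maxima under (V), (C) and $m_n/\log n\to\infty$, sets $A_n$ as in Theorem 1(b) exist. One may take $L_n=C_\eta n^\eta$ for any $\eta>0$, and $L_n=C\log^2n$ if no $\gamma_j$ is zero.*

*(c) Under (V), give the raw GEV parameters a fixed prior with density at least $c\prod_j(1+|\mu_j|+\sigma_j+1/\sigma_j)^{-C}$ for shapes near the true ones. Then (M) holds with $v_n=O(\log m_n)$.*

The remaining hypothesis $\|f_n-g_0\|_1\to0$ is the variational domain-of-attraction assumption also made in [1].

**Example.** Take $d=2$, unit Fréchet margins, and a Gaussian copula $\mathsf C$ with correlation in $(0,1)$. Near $(1,1)$ its density satisfies $c^F(u)\le Ce^{z_1^2/2}\le C/(1-u_1)$, where $z_1$ is the normal quantile of $u_1$. So (C) holds. At $u_j=e^{-1/(my_j)}$,
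$$\frac{f_n}{g_0}=\frac{(m-1)\mathsf C^{m-2}\,\partial_1\mathsf C\,\partial_2\mathsf C+\mathsf C^{m-1}c^F}{m(u_1u_2)^{m-1}} .$$
The first summand contributes $1+o(1)$ for each $y$, so $\|f_n-g_0\|_1\to0$ by Scheffé's argument. The second is unbounded for every $m$. Hence Theorem 1 applies, whereas Condition 4.3 of [1] fails.

## 3. Analytic lemmas

On the cone over $S_J$, the Poisson intensity has density $\lambda_J(z)=d\|z\|^{-|J|-1}h_J(z/\|z\|)$. Put
$$\omega_I(y)=\sum_{J\supset I}\int_{(0,y_{J\setminus I})}\lambda_J(y_I,z)\,dz.$$
Each coordinate of $Y_H$ is attained by a unique Poisson point. Group the coordinates in $I$ by that point and apply the Mecke formula. This gives
$$P(Y_I\in dy_I,\ Y_{I^c}\le y_{I^c})=e^{-V_H(y)}\sum_{\mathcal P\vdash I}\ \prod_{I'\in\mathcal P}\omega_{I'}(y)\;dy_I,\tag{1}$$
where the sum is over partitions of $I$. For $I=[d]$ this is the density formula of [5].

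**Lemma 5.** *Let $H,H'\in\mathcal A$ and $0<\delta\le1/2$.*

1. *If $H\ge\delta H_\perp$, then $c_H\ge\delta^d$. If $H\ge(1-\delta)H'$, then $c_H(u)\ge(1-\delta)^d(u_1\cdots u_d)^\delta c_{H'}(u)$.*
2. *If $|dH/dH'-1|\le\delta$, then $\operatorname{Hel}^2(c_H,c_{H'})\le\operatorname{KL}(c_H,c_{H'})\le C\delta^2$.*
3. *$\|c_H-c_{H'}\|_1\le2d\|H-H'\|$.*
4. *For either dictionary, $\inf_{H\in\mathcal H_k}\|c_H-c_0\|_1\to0$ as $k\to\infty$.*

*Proof.* (1) For the first claim, keep only the partition into singletons in (1). Then use $\omega_{\{j\}}\ge\delta y_j^{-2}$ and $V_H\le\sum_j1/y_j$. For the second, write $H=(1-\delta)H'+\delta H''$ with $H''$ angular. Then $\omega_I^H\ge(1-\delta)\omega_I^{H'}$ and $V_H\le V_{H'}+\delta\sum_j1/y_j$. Finally, $u_j=e^{-1/y_j}$.

(2) Part 1, applied in both directions, gives $|\log(c_H/c_{H'})|\le\delta(2d+\sum_j|\log u_j|)$ on the common support. Integrate the inequality $a\log(a/b)-a+b\le\frac12(a+b)\log^2(a/b)$, using that the margins are uniform.

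(3) The Poisson construction defines $Y_\nu$ for any finite measure $\nu$ on $S$. For $\nu\le\nu'$, write $Y_{\nu'}=Y_\nu\vee Y_{\nu'-\nu}$ with independent terms. Comparing independent Fréchet variables in each coordinate gives
$$P(Y_\nu\ne Y_{\nu'})\le\sum_j\frac{\int w_j\,d(\nu'-\nu)}{\int w_j\,d\nu'}.\tag{2}$$
Apply this with $\nu=H\wedge H'$, and with $\nu'=H$ and $\nu'=H'$ in turn.

(4) We first record a completion step. Let $H^\circ$ be $H$ without its vertex atoms, and let $\nu$ be a nonnegative combination of the $b_{k,l}$. Then
$$\|\nu-H^\circ\|\le\eta\quad\Longrightarrow\quad\|H_\varphi-H\|\le2(d+1)\eta\ \text{ for some }\varphi\in\Phi_k.\tag{3}$$
Indeed, take for $\varphi$ the coefficients of $\nu/(1+d\eta)$.

Now take the Poisson points $z$ that define $Y_{H_0}$. Replace each zero coordinate by $\delta\|z\|U$, with independent uniform variables $U$. The maximum changes only if $\delta\max\|z\|>\min_jY_{H_0,j}$. The probability of this tends to zero with $\delta$.

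The new intensity is homogeneous and absolutely continuous on $(0,\infty)^d$. Its angular part $\tilde\nu$ satisfies $1\le d\int w_j\,d\tilde\nu\le1+d\delta$. Complete $\tilde\nu/(1+d\delta)$ by vertex atoms to an angular measure $H_1$. Two applications of (2) show that $\|c_{H_1}-c_0\|_1\to0$ as $\delta\to0$.

Approximate the interior density of $H_1$ in $L^1$ by a nonnegative continuous function of compact support. Approximate that function by its Bernstein polynomials, or by its order-two spline interpolants in the coordinates $t$. Conclude with (3) and part 3. ∎

The next lemma recovers the angular measure from the density. Put
$$\ell_{\theta,H}(x)=\lambda_{[d]}\big((T_{\theta_j}(x_j))_j\big)\prod_jT'_{\theta_j}(x_j).$$

**Lemma 6.** *Let $g=g_{\theta,H}$ and $g'=g_{\theta',H'}$ have distribution functions $G$ and $G'$. Suppose that on a set $D$ we have $u_\theta,u_{\theta'}\in(0,1)^d$ and $G,G'\ge a>0$. Then*
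$$\int_D|\ell_{\theta,H}-\ell_{\theta',H'}|\le C(d,a)\|g-g'\|_1.$$
*In particular, $\Delta(H,H')\le C(d)\|c_H-c_{H'}\|_1$.*

*Proof.* Let $G_I(x)=\int_{z\le x_{I^c}}g(x_I,z)\,dz$. The identities (1), for all $I$, are the moment–cumulant relations. Inverting them gives, almost everywhere,
$$\ell_{\theta,H}=\sum_{\mathcal P\vdash[d]}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\;G^{-|\mathcal P|}\prod_{I\in\mathcal P}G_I.$$
Each of $G_I$ and $G_I'$ is bounded by a marginal density, a function of $x_I$ with integral $1$. Also $|G_I-G_I'|\le\int|g-g'|\,dx_{I^c}$, a function of $x_I$ with integral $\|g-g'\|_1$. Finally, $|G-G'|\le\|g-g'\|_1$.

Replace the factors one at a time. The blocks of $\mathcal P$ are disjoint, so the integral of each resulting bound factorises. This proves the first claim.

For the second, take unit Fréchet margins and $D=(1,\infty)^d$. Polar integration shows that the left side equals $d\,\Delta(H,H')$. ∎

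Fix a closed ball $\Theta_0\subset\Theta$ centred at $\theta_0$.

**Lemma 7.** *There is a constant $K_1$ with the following property. Let $B\ge2$, $0<s\le1/2$ and $\theta\in\Theta_0$. If the face densities of $H$ are at most $B$, then $c_H\le(B/s)^{K_1}$ on $[s,1-s]^d$. If they are also $B$-Lipschitz and $|\theta'-\theta|\le(s/B)^{K_1}$, then*
$$|g_{\theta',H}(x)-g_{\theta,H}(x)|\le(B/s)^{K_1}|\theta'-\theta|\,g_\theta^\perp(x)\quad\text{whenever }u_\theta(x)\in[s,1-s]^d,\tag{4}$$
$$\|g_{\theta',H}-g_{\theta,H}\|_1\le4ds+2(B/s)^{K_1}|\theta'-\theta|.\tag{5}$$

*Proof.* Call a quantity *moderate* if its absolute value is at most $(B/s)^C$, where $C$ depends only on $d$ and $\Theta_0$.

On $\{\|z\|\ge s/2\}$, each $\lambda_J$ is moderate. Under the Lipschitz assumption, its Lipschitz constant is moderate too. The same therefore holds for $\omega_I$ on $[s/2,2/s]^d$. On that cube $e^{-V_H}\le1$ has a moderate Lipschitz constant. So both statements hold for the density in (1). Dividing by $\prod_ju_jy_j^{-2}$ gives the bound on $c_H$.

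Now fix a coordinate, and write $y=T(x)\in[s,1/s]$ and $z=(x-\mu)/\sigma$. Then
$$z=\int_1^yt^{\gamma-1}dt,\qquad1+\gamma z=y^\gamma,\qquad\log T=\int_0^z\frac{dv}{1+\gamma v},\qquad T'=\frac{T}{\sigma(1+\gamma z)}.$$
Thus $z$ and $(1+\gamma z)^{\pm1}$ are moderate. If $K_1$ is large, they remain moderate on the segment from $\theta$ to $\theta'$, with $1+\gamma z>0$. On that segment $\log T$ has a moderate $\theta$-gradient, so $T$ stays in $[s/2,2/s]$. Likewise $T'$, $1/T'$ and the $\theta$-gradient of $T'$ are moderate.

Hence $g_{\theta,H}(x)$ is Lipschitz along the segment with a moderate constant. Since $1/g_\theta^\perp(x)$ is moderate, (4) follows. For (5), use $\|g'-g\|_1=2\int(g-g')_+$ and note that $g_{\theta,H}$ gives mass at most $2ds$ to $\{u_\theta\notin[s,1-s]^d\}$. ∎

**Lemma 8.** *Let $\zeta(\theta)=\max_j\|G_{\theta_j}-G_{\theta_{0,j}}\|_\infty$. There are $c,C>0$ such that, for all $\theta\in\Theta$, $\zeta(\theta)\le c$ implies $|\theta-\theta_0|\le C\zeta(\theta)$.*

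*Proof.* Let $x_1,x_2,x_3$ be the quantiles of a GEV law at levels $e^{-2},e^{-1},e^{-1/2}$. Then
$$\mu=x_2,\qquad2^\gamma=\frac{x_3-x_2}{x_2-x_1},\qquad\sigma=\frac{x_3-x_2}{\int_1^2t^{\gamma-1}dt}.$$
The true density is positive and continuous at its three quantiles. So, for small $\zeta(\theta)$, these quantiles move by at most $C\zeta(\theta)$. The displayed formulas are smooth in $(x_1,x_2,x_3)$. ∎

## 4. The numerator and denominator of the posterior

Write $R_n(\theta,H)=\prod_ig_{\theta,H}(X_i)/f_n(X_i)$. The numerator is handled by the testing method of Schwartz and of Ghosal, Ghosh and van der Vaart; see [6].

**Lemma 9.** *Assume (P1) and $\|f_n-g_0\|_1\to0$. There is a constant $M_0$ with the following property. If $D_n\ge v_n+\log n$, $0<\eta_n\le1/2$ and $n\eta_n^2\ge M_0D_n\log(1/\eta_n)$, then almost surely for large $n$,*
$$\int_{\{\operatorname{Hel}(g_{\theta,H},f_n)>\eta_n\}}R_n\,d\Pi\le e^{-2D_n}.$$

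*Proof.* Choose $N=CD_n$ so that $\Pi(N_k>N)\le e^{-5D_n}$. Consider the densities with $\theta\in\Theta_0$ and $N_k\le N$.

By Lemma 5(3), changing $\varphi$ to $\varphi'$ changes the density by at most $4d\|\varphi-\varphi'\|$ in $L^1$. The set $\Phi_k$ lies in the unit $\ell^1$ ball. By (5) with $s=c\eta_n^2$, a grid in $\theta$ of mesh $(c\eta_n^2/B_k)^{K_1+1}$ gives $L^1$ accuracy $\eta_n^2/128$. There are at most $N$ values of $k$, and $\log B_k\le CN_k$. These densities are therefore covered by $\mathcal N\le\exp\{CN\log(1/\eta_n)\}$ Hellinger balls of radius $\eta_n/8$.

The Le Cam–Birgé theorem [6, Appendix D] now gives a test of $f_n$ against those covered densities that lie at distance more than $\eta_n$ from it. Its two error probabilities are at most $\mathcal Ne^{-cn\eta_n^2}$ and $e^{-cn\eta_n^2}$.

By Lemma 8, $\zeta$ is bounded away from zero off $\Theta_0$. The marginal distribution functions of $f_n$ converge uniformly to those of $g_0$. So the Dvoretzky–Kiefer–Wolfowitz inequality gives a test of $f_n$ against all $\theta\notin\Theta_0$ with errors at most $2de^{-cn}$.

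Note that $n\ge M_0D_n$. For large $M_0$, the combined test thus has both errors at most $e^{-5D_n}$. Compute the integral in the lemma with $\bar\pi_n$ in place of $\pi_n$. By Fubini's theorem, its expectation on the acceptance event is at most $2e^{-5D_n}$. Hence it exceeds $e^{-3D_n}$ with probability at most $3n^{-2}$. Apply Borel–Cantelli and $\pi_n\le e^{D_n}\bar\pi_n$. ∎

For the denominator we need no Kullback–Leibler neighbourhood in $\theta$. It suffices to control the likelihood on the range of the sample, over a shrinking ball of parameters. This removes the obstacle of mismatched supports.

**Lemma 10.** *Let $H'=H_{\varphi'}\in\mathcal H_k$, let $\delta,s\in(0,1/2]$, and let $n\ge2$. With $u=u_{\theta_0}(x)$, put*
$$q(x)=g_0^\perp(x)\max\{(\delta/2)^d,\ (1-\delta)^d(u_1\cdots u_d)^\delta c_{H'}(u)\},$$
$$\mathcal E=(1-\delta)\varphi'+\tfrac\delta2\Phi_k,\qquad r=n^{-1}(\delta/2)^d(s/B_k)^{K_1}.$$
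*If (M) holds and $u_{\theta_0}(X_i)\in[s,1-s]^d$ for all $i$, then*
$$\int R_n\,d\Pi\ge\tfrac14\,\alpha_k\nu_k(\mathcal E)\,e^{-v_n}r^{3d}\prod_i\frac{q(X_i)}{f_n(X_i)}.$$

*Proof.* For $\varphi\in\mathcal E$ we have $H_\varphi\ge(1-\delta)H'+\frac\delta2H_\perp$. So $g_{\theta_0,H_\varphi}\ge q$ by Lemma 5(1). If $|\theta-\theta_0|\le r$, then (4) gives $g_{\theta,H_\varphi}(X_i)\ge(1-1/n)q(X_i)$. Multiply over $i$ and integrate. ∎

To check the range condition we use
$$P\{u_{\theta_0}(X_1)\notin[s,1-s]^d\}\le P(Z_n>L)+2ds\,e^{L}.$$
If $\sum_nnP(Z_n>L_n)<\infty$, Borel–Cantelli then gives, almost surely for large $n$,
$$u_{\theta_0}(X_i)\in[s_n,1-s_n]^d\ \text{ for all }i\le n,\qquad s_n=n^{-3}e^{-L_n}.\tag{6}$$

## 5. Proof of Theorem 1

**Consistency.** In case (a), put $A_n=\mathbb R^d$. The range condition holds eventually with $s_n=n^{-3}$, because the coordinates of $u_{\theta_0}(X_i)$ are uniform. In case (b), Markov's inequality gives (6) with $L_n=n^{3/4}$. In both cases $\log(1/s_n)=o(n)$, and the variables $Z_n1\{X_1\in A_n\}$ are uniformly integrable for large $n$.

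Fix $\delta\in(0,1/2)$. For an $H'\in\mathcal H_k$ to be chosen, define $q$ as in Lemma 10, and put
$$\xi_n=1_{A_n}\log^+(f_n/q),\qquad E_n=\{f_n>(1+\delta)g_{\theta_0,H'}\}.$$

Off $E_n$ we have $\xi_n\le\delta(1+2d+\sum_j|\log u_j|)$ and $f_n\le2g_{\theta_0,H'}$. So this region contributes at most $(1+4d)\delta$ to $E\xi_n(X_1)$.

Everywhere, $\xi_n(X_1)\le Z_n1\{X_1\in A_n\}+d\log(2/\delta)$. Moreover,
$$P(X_1\in E_n)\le(1+1/\delta)\big(\|f_n-g_0\|_1+\|c_0-c_{H'}\|_1\big).$$
By Lemma 5(4) and uniform integrability, we can fix $k$ and $H'$ so that $E\xi_n(X_1)\le(2+4d)\delta$ for all large $n$.

It follows that $\sum_i\xi_n(X_i)\le(3+4d)\delta n$ eventually, almost surely. In case (a) this is the strong law of large numbers. In case (b), the Marcinkiewicz–Zygmund inequality bounds the exceptional probability by $O(n^{-3/2})$. Also, eventually all $X_i$ lie in $A_n$.

The set $\mathcal E$ has nonempty interior, so $\nu_k(\mathcal E)>0$. Hence the factor in front of the product in Lemma 10 is $e^{-o(n)}$. Eventually, therefore,
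$$\int R_n\,d\Pi\ge e^{-D_n},\qquad D_n=(4+4d)\delta n.$$
Given $\eta\in(0,1/2)$, choose $\delta$ so small that Lemma 9 applies with $\eta_n=\eta$. This proves Hellinger consistency.

Lemma 8 then gives consistency for $\theta$. For the copula, use
$$\|c_H-c_0\|_1\le\|g_{\theta,H}-g_0\|_1+\|g_{\theta,H_0}-g_0\|_1.$$
The last term tends to zero as $\theta\to\theta_0$, by Lemma 5(4) and (5). Lemma 6 gives consistency in $\Delta$.

**The converse.** Put $U_i=u_{\theta_0}(X_i)$. Choose $H_k\in\mathcal H_k$ with $c_{H_k}\to c_0$ in $L^1$, and let $\tilde H_k=(H_k+H_\perp)/2\in\mathcal H_k$. By Lemma 5(1),
$$c_{\tilde H_k}\ge2^{-d}\max\{1,\ (u_1\cdots u_d)^{1/2}c_{H_k}\}.$$
Fatou's lemma, along an almost everywhere convergent subsequence, gives $\sup_k\int c_0\log c_{\tilde H_k}=\infty$.

Let $W_n=\sum_k\alpha_k\prod_ic_{\tilde H_k}(U_i)$. By the strong law, $n^{-1}\log W_n\to\infty$ almost surely. So there are nonrandom $t_n\to\infty$ with $P(W_n\ge e^{2nt_n})\to1$. Define
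$$\tau_k=2^{-k}\min\Big\{1,\ \inf_nB_k^{-K_1n}e^{nt_n}\Big\}>0.$$
Let $\nu_k$ put mass $1-\tau_k$ on a coefficient vector of $\tilde H_k$, and spread mass $\tau_k$ uniformly over $\Phi_k$. This $\nu_k$ has full support.

The atoms contribute at least $W_n/2$ to the integrated copula likelihood. Put $s(u)=\min_j\min(u_j,1-u_j)$. By Lemma 7, the uniform parts contribute at most
$$\sum_k\tau_kB_k^{K_1n}\prod_is(U_i)^{-K_1}\le e^{nt_n+O(n)}\quad\text{almost surely},$$
since $E|\log s(U_1)|<\infty$. So the posterior mass of $\{\tilde H_k\}_k$ tends to one in probability.

Each $c_{\tilde H_k}$ has finite entropy by Lemma 7, and so differs from $c_0$. The copulas of $\tilde H_k$ converge pointwise to that of $(H_0+H_\perp)/2$. This is not the copula of $H_0$, because $H_0\ne H_\perp$. Hence $\inf_k\operatorname{Hel}(c_{\tilde H_k},c_0)>0$. ∎

## 6. Proof of Theorem 2

Choose $k$ and $H'$ attaining $\kappa_n$ within a factor of two. For large $n$ we have $N_k\le n$. Apply Lemma 10 with $\delta=1/n$ and with $s=s_n$ from (6). By (P2),
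$$-\log\big\{\tfrac14\alpha_k\nu_k(\mathcal E)e^{-v_n}r^{3d}\big\}\le C(N_k\log n+L_n)+v_n.\tag{7}$$

Let $\tau=(2n)^{-d-1}$ and $\bar q=(1-\tau)g_{\theta_0,H'}+\tau g_0^\perp$. This is a probability density. Since $\max(a,b)\ge a/n+(1-1/n)b$, on the event (6) we have
$$\prod_iq(X_i)\ge4^{-d-1}s_n^d\prod_i\bar q(X_i).\tag{8}$$

We next bound a truncated likelihood ratio, in the spirit of Wong and Shen [7]. Put $L'=L_n+\log(1/\tau)\le CL_n$ and $t=1/L'\le1/2$. For $\rho\in(0,\infty]$ and $x=1-\rho^{-1/2}$,
$$\rho^t\,1\{\rho\le e^{L'}\}\le1+2tx+8x^2.$$
For $x\le1/2$, this is Taylor's formula for $(1-x)^{-2t}$. For $x>1/2$, the left side is at most $e<3$.

Take $\rho_i=f_n(X_i)/\bar q(X_i)$. Then $Ex_i=\frac12\operatorname{Hel}^2(f_n,\bar q)$ and $Ex_i^2\le\operatorname{Hel}^2(f_n,\bar q)$. Markov's inequality gives
$$P\Big\{\sum_i\log\rho_i>L'\big(9n\operatorname{Hel}^2(f_n,\bar q)+2\log n\big),\ \max_i\rho_i\le e^{L'}\Big\}\le n^{-2}.\tag{9}$$
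Also $P(\max_i\rho_i>e^{L'})\le nP(Z_n>L_n)$, which is summable, and
$$\operatorname{Hel}(f_n,\bar q)\le\operatorname{Hel}(f_n,g_0)+\operatorname{Hel}(c_0,c_{H'})+\sqrt{2\tau}.$$

Combining (7)–(9), almost surely for large $n$,
$$\int R_n\,d\Pi\ge e^{-D_n},\qquad D_n=Cn\varepsilon_n^2/\log n\ \ge\ v_n+\log n.$$
Lemma 9 applies with $\eta_n=M_1\varepsilon_n$ for a large constant $M_1$, because $\log(1/\eta_n)\le\log n$. Thus
$$\Pi_n\{\operatorname{Hel}(g_{\theta,H},f_n)>\eta_n\}\le e^{-D_n}\le1/n.$$
Now use $\operatorname{Hel}(f_n,g_0)\le\varepsilon_n$ and Lemma 8. By convexity, the squared Hellinger distance from the predictive density to $f_n$ is at most $\eta_n^2+2/n$. ∎

## 7. Proof of Theorem 3

### Approximation

We match the moments of $H_0$ on each face, so that the vertex atoms need almost no adjustment.

Fix $r=\max(2,\lceil\beta\rceil)$ and take $k$ large. Put $R=\log^2k$. Consider a face $J$ with nonzero density $p$, and let $\Omega=[-R+1,R-1]^q$.

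There is a finitely supported sequence $(a_i)_{i\in\mathbb Z^q}$ with sum $1$ such that the quasi-interpolant
$$\mathcal Qf(t)=\sum_z\Big\{\sum_ia_if\big((z+i)/k\big)\Big\}\chi_r(kt-z)$$
reproduces all polynomials of degree less than $r$ [8, Chapter III].

Put $p_j=w_jp$ for $j\in J$. Uniformly in $|t|_\infty\le R+1$, the Hölder bound on $\log p$ shows that $u\mapsto p_j(t+u)/p_j(t)$ is $1+o(1)$ on $|u|\le C/k$, with $C^\beta$ norm there at most $\log^Ck$. Hence the coefficients of $\mathcal Qp_j$ with $|z|_\infty\le kR$ equal $(1+o(1))p_j(z/k)>0$. Taylor's formula gives
$$|\mathcal Qp_j-p_j|\le\delta p\ \text{ on }\Omega,\qquad\delta=k^{-\beta}\log^Ck.\tag{10}$$

The Gram matrix $\Gamma=(\int_\Omega w_iw_jp)_{i,j\in J}$ has least eigenvalue bounded below, since $p\ge e^{-K}$ on $[-1,1]^q$. It satisfies $\Gamma\mathbf 1=(\int_\Omega w_ip)_i$. By (10), the matrix $(\int_\Omega w_i\mathcal Qp_j)_{i,j}$ equals $\Gamma+O(\delta)$. So there are numbers $\vartheta_j=1+O(\delta)$ such that $\tilde p=\sum_j\vartheta_j\mathcal Qp_j$ satisfies
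$$\int_\Omega w_i\tilde p=\int_\Omega w_ip\quad(i\in J),\qquad|\tilde p/p-1|\le C\delta\ \text{ on }\Omega.$$

On every such face, replace $p$ by $\tilde p$ on $\Omega$. The result is an angular measure $H_1$, and $\operatorname{Hel}^2(c_0,c_{H_1})\le C\delta^2$ by Lemma 5(2).

Delete from $\tilde p$ the terms with $|z|_\infty>kR$. What remains is a nonnegative combination of dictionary elements. It equals $\tilde p$ on $\Omega$ and is at most $2p$ elsewhere. Summed over the faces, it is therefore within $Ce^{-R/(2K)}$ of $H_1^\circ$. By (3) and Lemma 5(3),
$$\inf_{H\in\mathcal H_k}\operatorname{Hel}^2(c_0,c_H)\le Ck^{-2\beta}\log^Ck.$$
Taking $k\asymp n^{1/(2\beta+d-1)}$ proves the bound on $\kappa_n$ in (a).

If $f_n=g_0$, Proposition 4(a) allows $L_n=C\log n$. All constants, and all bounds on exceptional probabilities, are uniform over $\mathcal S(\beta,K)$.

For (c), repeat the Gram-matrix argument on the whole simplex. Take for $p$ the interior density in the coordinates $w$, and for $\mathcal Q$ the Bernstein operator of degree $k-d$. Its coefficients are function values, so they are nonnegative. Taylor's formula and the multinomial variance give (10) with $\delta=Ck^{-\beta/2}$. No truncation is needed. Thus $\kappa_n\le C(k^{-\beta}+k^{d-1}/n)$ for large $k$, and we take $k\asymp n^{1/(\beta+d-1)}$.

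### The angular measure

With known margins, Lemma 6 suffices. In general, let $b=\beta\wedge1$ and suppose $\|g_{\theta,H}-g_0\|_1\le\varepsilon$, with $\varepsilon$ small. Write $\Lambda=\log(1/\varepsilon)$. We show that $\Delta(H,H_0)\le\varepsilon^b\Lambda^C$, which completes (a).

Let $\rho_H$ be the Poisson intensity on the open orthant, in the coordinates $s_j=1/y_j$. Write $\rho_0=\rho_{H_0}$. Every one-dimensional marginal density of $\rho_H$ is at most $1$, and
$$d\,\Delta(H,H_0)=\int_{(0,1)^d}|\rho_H-\rho_0|.$$
Put $\tau=\varepsilon\Lambda^{C_1}$ with $C_1$ large. The part of this integral outside $[\tau,1]^d$ is at most $2d\tau$.

On $[\tau,1]$, define $\psi_j(s)=-\log G_{\theta_{0,j}}(G_{\theta_j}^{-1}(e^{-s}))$. The margins are within $\varepsilon$ in $L^1$, so
$$|e^{-s}-e^{-\psi_j(s)}|\le\varepsilon,\qquad\int_\tau^1|e^{-s}-e^{-\psi_j}\psi_j'|\,ds\le\varepsilon.$$
Consequently $|\psi_j(s)-s|\le C\varepsilon$ and $\int_\tau^1|\psi_j'-1|\le C\varepsilon$. In particular, $\psi_j$ is smooth and increasing, with values in $[\tau/2,2]$. Put
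$$\rho^{(j)}(s)=\rho_0\big(\psi_1(s_1),\dots,\psi_j(s_j),s_{j+1},\dots,s_d\big)\prod_{i\le j}\psi_i'(s_i).$$
Lemma 6 with $a=e^{-d}/2$, after a change of variables, gives $\int_{[\tau,1]^d}|\rho_H-\rho^{(d)}|\le C\varepsilon$. If $\rho_0\equiv0$, we are done.

Otherwise $\rho_0(s)=d\,p(t)\|y\|^{-1}\prod_jy_j$, and $|t|\le C\Lambda$ on $[\tau/2,2]^d$. By the Hölder bound on $\log p$, replacing $s_j$ by $\psi_j(s_j)$ multiplies $\rho_0$ by $1+O(\Lambda^C(\varepsilon/s_j)^b)$. This factor is at most $2$ if $C_1$ is large.

Change variables in the first $j-1$ coordinates, and integrate out every coordinate except the $j$-th. This gives
$$\int_{[\tau,1]^d}|\rho^{(j)}-\rho^{(j-1)}|\le\int_\tau^1\big\{2|\psi_j'(s)-1|+\Lambda^C(\varepsilon/s)^b\big\}\,ds\le\varepsilon^b\Lambda^{C'}.$$
Sum over $j$, noting that $\rho^{(0)}=\rho_0$.

### The lower bound

Take a nonzero smooth compactly supported function $\phi$ on $\mathbb R^{d-1}$ whose integral and first moments vanish. Place $N\asymp k^{d-1}$ disjoint copies $\phi(k(w-w^{(l)}))$ inside a fixed compact subset of the open simplex. For $\iota\in\{0,1\}^N$ and a small constant $a>0$, let $H^\iota$ have density
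$$(d-1)!+ak^{-\beta}\sum_l\iota_l\,\phi\big(k(w-w^{(l)})\big).$$
These are angular measures, and they lie in $\mathcal S(\beta,K_0)$ for some $K_0(\beta,d)$. By Lemma 5(2), their pairwise $n$-sample Kullback–Leibler divergences are at most $Cna^2k^{-2\beta}$.

The Varshamov–Gilbert lemma gives at least $2^{N/8}$ vectors $\iota$ at pairwise Hamming distance at least $N/8$. The corresponding measures are $cak^{-\beta}$-separated in $\Delta$. By Lemma 6, the max-stable densities are $cak^{-\beta}$-separated in $L^1$, and hence in Hellinger distance.

Take $k=\lceil n^{1/(2\beta+d-1)}\rceil$, and take $a$ so small that the divergences are at most $N/100$. Fano's inequality [9, Chapter 2] proves (b). ∎

## 8. Proof of Proposition 4

**(a)** For $H_0\in\mathcal S(\beta,K)$ we have $\int h_J^{1+a}dw=\int p^{1+a}\prod_{j\in J}w_j^{-a}\,dt$. This is uniformly bounded for small $a$. Integrability for the class of [1] is immediate.

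Truncate the non-vertex face densities at $B\ge2$, and raise the vertex atoms to obtain an angular measure $H^B$. Lemma 5(3) gives $\|c_{H^B}-c_0\|_1\le CB^{-a}$. Lemma 7 gives $c_{H^B}\le B^{2K_1}$ on $[1/B,1-1/B]^d$. For $U\sim c_0$, it follows that
$$P\{c_0(U)>2B^{2K_1}\}\le2d/B+2\|c_{H^B}-c_0\|_1\le CB^{-(a\wedge1)}.$$
So $\log^+c_0(U)$ has an exponential tail. If $f_n\le Cg_0$, then so does $Z_n$, uniformly in $n$.

**(b)** Coordinate $j$ of a raw maximum is $Q_j(mY_j)$, where $Y_j$ is unit Fréchet. Let $A_n$ be the set on which $mY_j\ge y_0$ for all $j$, with $y_0$ large and fixed. Then $nP(X_1\notin A_n)\le dne^{-m_n/y_0}$, which is summable. This use of $m_n/\log n\to\infty$ follows Dombry [10].

Work on $A_n$. The quantity $\log(f_n/g_0^\perp)$ is the log copula density of the maxima plus $d$ marginal log ratios. We bound these separately.

*The copula.* Group the coordinates according to the observation that attains the maximum. This shows that the maximum of $m$ draws from the copula of $F$ has density at most
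$$\sum_{\mathcal P\vdash[d]}m^{|\mathcal P|}\prod_{I\in\mathcal P}c_I^F(u_I).$$
Its marginal densities are $mu_j^{m-1}\ge mU_j$, where $U_j=u_j^m=e^{-1/Y_j}$. Use (C) and $m(1-u_j)\ge1-U_j$. The copula density of the maxima is then at most $C\prod_jU_j^{-1}(1-U_j)^{-d}$. Its logarithm is at most $C\sum_j(1+1/Y_j+|\log Y_j|)$.

*The margins.* Drop the index $j$. By Karamata's theorem, the chosen scale $\tilde a_m$ is asymptotic to $a(m)$. At the normalised maximum $X$, its own density equals $Y^{-1}e^{-1/Y}\tilde a_m/a(mY)$. Potter's bounds [11, Appendix B] show that the logarithm of this is at most $C(1+|\log Y|)$.

The negative logarithm of the limiting density is $(1+\gamma)\log T+1/T$, where $T=(1+\gamma X)^{1/\gamma}$.

- If $\gamma\ne0$, then $1+\gamma X$ equals $Q(mY)/Q(m)$ or $\{Q(\infty)-Q(mY)\}/\{Q(\infty)-Q(m)\}$. Potter's bounds give $|\log(T/Y)|\le C+\frac12|\log Y|$. So the marginal log ratio is at most $C(1+|\log Y|+Y^{-2})$.
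- If $\gamma=0$, then $\log T=X=\int_1^Y\frac{a(mt)}{a(m)}\frac{dt}t$. This has the sign of $\log Y$, and $|X|\le C_\eta\max(Y^\eta,Y^{-\eta})$ for every $\eta>0$. So the marginal log ratio is at most $C_\eta\{Y^\eta+\exp(C_\eta Y^{-\eta})\}$.

None of these bounds depends on $m$. Since $1/Y$ is standard exponential, they have finite third moments when $\eta<1/3$. With probability $1-O(n^{-3})$, every $1/Y_j$ lies in $[n^{-3},3\log n]$. Substituting this range gives the stated choices of $L_n$.

**(c)** By regular variation, the centring constants, the scales and the reciprocals of the scales are all $O(m^C)$. So the induced prior on the normalised parameter has density at least $cm^{-C}$ near $\theta_0$. ∎
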